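\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newtheorem{example}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Square roots of non-autonomous parabolic operators]{Square roots of non-autonomous parabolic operators and the critical regularity in time}
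\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $\cL=\partial_t+A(t)$ on $L^2(0,T;H)$. The operators $A(t)$ come from coercive forms with a common domain $V$ and satisfy Kato's square root estimate uniformly in $t$. We determine how regular $A$ has to be in time for the domain of $\cL^{1/2}$ to be the parabolic energy space.

The critical modulus of continuity is $1/\log\log(1/h)$. Every multiple of it is sufficient, and for every modulus which is not of this order there is a counterexample with symmetric forms. Earlier results for general forms required about half a derivative in time. Our sufficient condition allows infinitely many jumps and includes all families of finite $p$-variation, $p<\infty$.

The results are applied to second order operators on arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $H$ be separable complex Hilbert spaces with $V\hookrightarrow H$ densely, and let $V'$ be the antidual of $V$. The subject of this paper is the operator
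\begin{equation}\tag{P}
\cL_Tu=u'+A(\cdot)u,\qquad u(0)=0,
\end{equation}
on $L^2(0,T;H)$, where $0<T<\infty$. Here the operators $A(t)\in\cB(V,V')$ are bounded and coercive, uniformly in $t$. The operator $\cL_T$ is maximal accretive. The \emph{parabolic square root problem} asks whether $D(\cL_T^{1/2})$ is the energy space
\[
E_T=\Big\{u\in L^2(0,T;V)\cap H^{1/2}(0,T;H):\ \int_0^T\|u(t)\|^2\,\frac{dt}t<\infty\Big\}.
\]

If $A$ is constant, this amounts to Kato's question \cite{Kato} whether $D(A^{1/2})=V$. The answer is positive for symmetric forms and negative in general \cite{McI72}. It is positive for elliptic operators in divergence form on $\R^d$ \cite{AHLMT} and on a large class of domains \cite{BEH}. We take the elliptic estimate for granted, uniformly in $t$, and ask what is needed in the time variable.

Two methods are available in the literature. The first uses harmonic analysis in the space variable. For divergence form operators on $\R^d$, Nystr\"om \cite{Ny} treated time-independent coefficients, and Auscher, Egert and Nystr\"om \cite{AEN} treated measurable ones. We refer to \cite{AtEN} for weighted operators and to \cite{Ny2} for the kinetic problem. These proofs need no regularity in time, but they depend on the geometry of the underlying space.

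The second method is due to Ouhabaz \cite{Ou} and works for general forms. He derived the square root property from maximal regularity in $H$. By \cite{HO} this applies when $A$ is piecewise $C^\alpha$ with $\alpha>\frac12$, and \cite{AO} provides a variant with $H^{1/2}$-regularity. Ouhabaz asked whether the regularity in time can be removed from his theorem. Maximal regularity cannot help here: it fails for symmetric forms of class $C^{1/2}$ by a result of Fackler \cite{Fa}, and even for differential operators of this class by a recent result of Niebel \cite{Nie}.

We show that for general forms the regularity cannot be removed, and we find the exact amount which is needed. For an interval $J$ put
\[
\osc(A,J)=\sup_{s,t\in J}\|A(t)-A(s)\|_{\cB(V,V')}.
\]
Let $N_A(\e)$ be the least number of intervals in a partition of $(0,T)$ such that the oscillation on the interior of each is at most $\e$. By a \emph{modulus} we mean a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(h)/h$ is non-increasing.

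The following is a simplified form of our results. The hypotheses (H1) (coercivity) and (H2) (the uniform elliptic estimate) are stated in Section \ref{sec:prel}. For symmetric forms (H2) follows from (H1).

\begin{theorem}\label{thm:intro}
The following assertions hold.
\begin{enumerate}
\item Assume (H1) and (H2) on $(0,T)$. If for some $\kappa>0$
\begin{equation}\label{eq:entropy}
N_A(\e)\le\exp\exp(\kappa/\e),\qquad 0<\e\le1,
\end{equation}
then $D(\cL_T^{1/2})=E_T$ with equivalent norms. This applies in particular if $A$ has a modulus of continuity $\omega(h)=O(1/\log\log(1/h))$.
\item Let $\omega$ be a modulus with $\limsup_{h\downarrow0}\omega(h)\log\log(1/h)=\infty$. Then there are spaces $V\hookrightarrow H$ and a symmetric family $A$ on $\R$ which satisfies (H1), (H2) and
\[
\|A(t)-A(s)\|_{\cB(V,V')}\le\omega(|t-s|),\qquad s\ne t,
\]
such that $D(\cL_T^{1/2})\neq E_T$ for every $T>0$.
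\end{enumerate}
\end{theorem}

Condition \eqref{eq:entropy} is invariant under changes of the time variable. It holds for piecewise $C^\alpha$ families with any $\alpha>0$. It also holds for families of finite $p$-variation with any $p<\infty$, since then $N_A(\e)\le2+C\e^{-p}$. In particular, the examples of \cite{Fa,Nie} have the square root property. Theorem \ref{thm:main} is more general. It requires small oscillation on only half of each interval, and it also covers all piecewise $H^{1/2}$ families.

Our model problem is $\partial_t-\Div a(t,x)\nabla$ on an arbitrary open set, with Hermitian coefficients and Dirichlet, Neumann or mixed boundary conditions. In Example \ref{ex:domain} we obtain the square root property under \eqref{eq:entropy}. The counterexample can be realized by differential operators on tori of growing dimension (Example \ref{ex:tori}). It does not decide whether measurability in time suffices for differential operators on a fixed Euclidean domain.

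The proof compares square functions with those of frozen operators. A perturbation of size $\e$ changes a square function over $n$ dyadic scales by a factor of at most $Cn^{C\e}$. The coefficients can therefore be kept frozen for $e^{1/\e}$ scales, and this produces the double logarithm. The factor is obtained by the bisection argument of Rademacher and Menshov. It is related to triangular truncation \cite{KP} and to factorization along chains of projections \cite{GK}. The errors made in freezing are summed by Carleson type estimates, as is usual for square root problems \cite{AHLMT,AtEN}. The counterexample uses a quantitative version of McIntosh's construction \cite{McI72}, together with rapidly rotating phases. Such phases were also used in \cite{Fa}.

Section \ref{sec:prel} collects the preliminaries. The perturbation estimate is proved in Section \ref{sec:pert} and is applied on a single interval in Section \ref{sec:local}. Sections \ref{sec:main} and \ref{sec:sharp} contain the positive and the negative result, and Section \ref{sec:ex} the examples. A matrix computation is postponed to the appendix.

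\section{Preliminaries}\label{sec:prel}

The norm of $H$ is denoted by $\|\cdot\|$, and we assume $\|x\|\le\|x\|_V$. An operator in $\cB(V,V')$ and its part in $H$ are denoted by the same letter. We use the following hypotheses on $A:\R\to\cB(V,V')$.

\begin{enumerate}
\item[(H1)] $A$ is strongly measurable, and there are $\delta,M>0$ such that $\|A(t)\|\le M$ and $\re\lb A(t)x,x\rb\ge\delta\|x\|_V^2$ for all $t$ and $x\in V$.
\item[(H2)] $D(A(t)^{1/2})=V$, and there is $K\ge1$ such that for all $t$ and $x\in V$,
\[
K^{-1}\|x\|_V\le\|A(t)^{1/2}x\|\le K\|x\|_V.
\]
\end{enumerate}
Unless stated otherwise, the constants $C$ and those in $\lesssim$ and $\eqsim$ depend only on the constants in the hypotheses. The mean of $u$ over an interval $J$ is $u_J$.

\subsection{Square functions}
Let $S$ be an invertible maximal accretive operator on a Hilbert space. By McIntosh's theorem (see \cite{McI86} and \cite[Chapters 6 and 7]{Haase}),
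\begin{equation}\label{eq:McI}
\|S^{1/2}u\|^2\eqsim\int_0^\infty\|S(\lambda+S)^{-1}u\|^2\,d\lambda
\end{equation}
with absolute constants, and $u\in D(S^{1/2})$ if and only if the integral is finite.

The next notion covers both elliptic and parabolic operators. Let $\cV\hookrightarrow\cH\hookrightarrow\cV'$ be a triple of Hilbert spaces as above.

\begin{definition}
A linear map $L:D(L)\subset\cV\to\cV'$ is \emph{$\delta$-coercive} if $\re\lb Lu,u\rb\ge\delta\|u\|_\cV^2$ on $D(L)$ and $\lambda+L$ is onto for all $\lambda\ge0$. We write $R(\lambda)=(\lambda+L)^{-1}\in\cB(\cV',\cV)$. We say that $L$ has \emph{property $(Q_K)$} if for all $f\in\cV'$,
\[
\int_0^\infty\|R(\lambda)f\|_\cH^2\,d\lambda\le K^2\|f\|_{\cV'}^2,\qquad
\int_0^\infty\|R(\lambda)^*f\|_\cH^2\,d\lambda\le K^2\|f\|_{\cV'}^2.
\]
\end{definition}

Testing the equation $(\lambda+L)u=f$ with $u$ gives
\begin{equation}\label{eq:res}
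\|R(\lambda)\|_{\cV'\to\cV}\le\frac1\delta,\qquad
\|R(\lambda)\|_{\cH\to\cH}\le\frac1{\lambda+\delta},\qquad
\|R(\lambda)\|_{\cH\to\cV}\le\frac1{\sqrt{\delta\lambda}}.
\end{equation}
For $u\in\cH$ and $\lambda>0$ we put
\begin{equation}\label{eq:vw}
v_\lambda=\lambda R(\lambda)u,\qquad w_\lambda=u-v_\lambda.
\end{equation}
Thus $Lv_\lambda=\lambda w_\lambda$ and $\|w_\lambda\|_\cH\le2\|u\|_\cH$. If $u\in D(L)$, then $w_\lambda=R(\lambda)Lu$. The identity $w_\lambda=w_\mu-(\lambda-\mu)R(\lambda)w_\mu$ shows that
\begin{equation}\label{eq:doubling}
\|w_\lambda\|_\cH\le2\|w_\mu\|_\cH,\qquad \tfrac12\le\lambda/\mu\le2.
\end{equation}
For $L=A(t)$ and $u\in V$ we obtain from $v_\lambda=u-R(\lambda)A(t)u$ that
\begin{equation}\label{eq:Vbound}
\|v_\lambda\|_V\le(1+M/\delta)\|u\|_V.
\end{equation}

\begin{lemma}\label{lem:Q}
Assume (H1) and (H2). Then each $A(t)$ has property $(Q_{cK})$, where $c$ depends only on $\delta$. In particular,
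\begin{equation}\label{eq:ellsq}
\int_0^\infty\|A(t)(\lambda+A(t))^{-1}x\|^2\,d\lambda\lesssim\|x\|_V^2,\qquad x\in V.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A(t)$. By density we may take $f\in H$. By \eqref{eq:McI} the two integrals in the definition are comparable to $\|A^{-1/2}f\|^2$ and $\|(A^*)^{-1/2}f\|^2$. Now $\|A^{-1/2}f\|\le K\|A^{-1}f\|_V\le K\delta^{-1}\|f\|_{V'}$. Moreover, $|\lb f,A^{-1/2}g\rb|\le K\|f\|_{V'}\|g\|$ for $g\in H$. For \eqref{eq:ellsq} take $f=Ax$.
\end{proof}

In Sections \ref{sec:local} and \ref{sec:main} we use (H2) only through property $(Q_{cK})$, which is invariant under taking adjoints.

\subsection{Parabolic operators}
Assume (H1). We recall Lions' theory of variational solutions (see \cite[Chapter 3]{LM}). The problem $z'+Az=0$, $z(s)=x$, defines an evolution family $P(t,s)$ of contractions on $H$. If $z\in L^2(s,t;V)\cap H^1(s,t;V')$ and $z'+Az=g_1+g_2$, then Duhamel's formula and the energy inequality give
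\begin{equation}\label{eq:energy}
\|z(t)-P(t,s)z(s)\|\le\|g_1\|_{L^1(s,t;H)}+(2\delta)^{-1/2}\|g_2\|_{L^2(s,t;V')}.
\end{equation}

Let $I$ be the real line or a circle, and put $\cV=L^2(I;V)$ and $\cH=L^2(I;H)$. Then $\partial_t+A$ with domain $\cV\cap H^1(I;V')$ is $\delta$-coercive. Surjectivity follows by the Fourier transform for constant $A$, and by the method of continuity in general.

For $I=\R$ we denote the part of this operator in $\cH$ by $\cL$. It is invertible and maximal accretive, its adjoint is $-\partial_t+A^*$, and
\begin{equation}\label{eq:causal}
(\lambda+\cL)^{-1}f(t)=\int_{-\infty}^te^{-\lambda(t-s)}P(t,s)f(s)\,ds.
\end{equation}
The operator $\cL_T$ is the corresponding part on $(0,T)$ with $u(0)=0$. Its resolvent is obtained by extending $f$ by zero and restricting \eqref{eq:causal} to $(0,T)$.

Let $E=L^2(\R;V)\cap H^{1/2}(\R;H)$, with $\|u\|_E^2=\|u\|_{L^2(\R;V)}^2+[u]^2$ and
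\[
[u]^2=\iint_{\R^2}\frac{\|u(t)-u(s)\|^2}{|t-s|^2}\,ds\,dt=2\pi\int_\R|\tau|\,\|\hat u(\tau)\|^2\,d\tau.
\]
The space $E_T$ consists of the restrictions to $(0,T)$ of those $u\in E$ which vanish on $(-\infty,0)$. To see this, extend by zero to the left, and by reflection and a cut-off to the right. We give $E_T$ the quotient norm.

For $\sigma\in[0,1)$ let $\cD_\sigma$ be the set of open dyadic subintervals of the intervals $(\sigma+l,\sigma+l+1)$, $l\in\mathbb Z$. For an interval $Q$ put
\[
\beta_Q(u)^2=\frac1{|Q|^2}\iint_{s,t\in Q,\ s<t}\|u(t)-P(t,s)u(s)\|^2\,ds\,dt.
\]

\begin{lemma}\label{lem:beta}
Assume (H1). For $u\in\cH=L^2(\R;H)$ we have
\[
\int_0^\infty\|\cL(\lambda+\cL)^{-1}u\|_\cH^2\,d\lambda\lesssim\|u\|_\cH^2+\sup_\sigma\sum_{Q\in\cD_\sigma}\beta_Q(u)^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:causal}, Jensen's inequality and $\int_0^\infty\lambda e^{-\lambda h}\,d\lambda=h^{-2}$, the left-hand side is at most
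\[
\iint_{s<t}\frac{\|u(t)-P(t,s)u(s)\|^2}{(t-s)^2}\,ds\,dt.
\]
The region $t-s>\frac12$ contributes at most $8\|u\|_\cH^2$. Let $2^{-j-2}<t-s\le2^{-j-1}$ with $j\ge0$. The set of $\sigma$ for which $s$ and $t$ lie in a common $Q\in\cD_\sigma$ of length $2^{-j}$ has measure at least $\frac12$. Hence
\[
(t-s)^{-2}\le32\int_0^1\sum_{Q\in\cD_\sigma}|Q|^{-2}\mathbf 1_Q(s)\mathbf 1_Q(t)\,d\sigma,
\]
and the result follows by integration.
\end{proof}

\section{Perturbation of square functions}\label{sec:pert}

For an $\cH$-valued function $F$ of $\lambda$ we write $\|F\|_{(a,b)}$ for its norm in $L^2(a,b;\cH)$. The interval $(a,b)$ in the next result contains $2^m$ dyadic scales.

\begin{proposition}\label{prop:pert}
Let $L_0$ and $L=L_0+B$ be $\delta$-coercive, where $B\in\cB(\cV,\cV')$ has norm $\e$. Assume that $L_0$ has property $(Q_K)$, and put $\eta=K^2\e(1+\e/\delta)$. For $u\in\cH$ define $v,w$ by \eqref{eq:vw}, and define $w^0$ in the same way with $L_0$ in place of $L$. Then for $a>0$, integers $m\ge0$ and $b=2^{2^m}a$,
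\[
\|w\|_{(a,b)}\le4e^{\eta m}\big(\|w^0\|_{(a,b)}+K\e\|v_a\|_\cV\big).
\]
\end{proposition}

\begin{proof}
Let $R_0$ be the resolvent of $L_0$. For $a,\mu>0$ put
\[
G_a(\mu)=R_0(\mu)(\mu u-Bv_a),\qquad F_a(\mu)=u-G_a(\mu)=w^0_\mu+R_0(\mu)Bv_a.
\]
Since $(a+L_0)v_a=au-Bv_a$, we have $G_a(a)=v_a$ and $F_a(a)=w_a$. Applying $\lambda+L_0$ to both sides, one checks that
\begin{equation}\label{eq:G}
G_a(\mu)-G_a(\lambda)=(\mu-\lambda)R_0(\lambda)F_a(\mu),\qquad\lambda,\mu>0.
\end{equation}

\emph{Step 1.} We claim that for $0<a<c$,
\begin{equation}\label{eq:Fdiff}
\|F_c-F_a\|_{(0,\infty)}\le\eta\|F_a\|_{(a,c)}.
\end{equation}
By \eqref{eq:G}, $G_a$ is continuously differentiable in $\cV$, and
\[
g:=G_a(c)-v_a=\int_a^cR_0(\mu)F_a(\mu)\,d\mu.
\]
Pairing with elements of $\cV'$ and using the second estimate in $(Q_K)$, we get $\|g\|_\cV\le K\|F_a\|_{(a,c)}$. Furthermore, $(c+L)G_a(c)=cu+Bg$, so that $v_c-v_a=g-R(c)Bg$. By \eqref{eq:res},
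\[
\|v_c-v_a\|_\cV\le(1+\e/\delta)K\|F_a\|_{(a,c)}.
\]
Since $F_c-F_a=R_0(\cdot)B(v_c-v_a)$, the first estimate in $(Q_K)$ gives \eqref{eq:Fdiff}.

\emph{Step 2.} We show by induction on $m$ that for all $a>0$ and $b=2^{2^m}a$,
\begin{equation}\label{eq:ind}
\|w\|_{(a,b)}\le4(1+\eta)^m\|F_a\|_{(a,b)}.
\end{equation}
By \eqref{eq:G}, $w_a=F_a(\mu)+(\mu-a)R_0(a)F_a(\mu)$. Hence $\|w_a\|_\cH\le2\|F_a(\mu)\|_\cH$ for $\mu\in[a,2a]$. Together with \eqref{eq:doubling} this proves the case $m=0$.

For $m\ge1$ let $c=\sqrt{ab}$, $x=\|F_a\|_{(a,c)}$ and $y=\|F_a\|_{(c,b)}$. By \eqref{eq:Fdiff}, $\|F_c\|_{(c,b)}\le y+\eta x$. The induction hypothesis on $(a,c)$ and on $(c,b)$ yields
\[
\|w\|_{(a,b)}^2\le16(1+\eta)^{2m-2}\big(x^2+(y+\eta x)^2\big)\le16(1+\eta)^{2m}(x^2+y^2).
\]
This is \eqref{eq:ind}. Finally, $\|F_a\|_{(a,b)}\le\|w^0\|_{(a,b)}+K\e\|v_a\|_\cV$ by $(Q_K)$.
\end{proof}

\section{Freezing the coefficients on an interval}\label{sec:local}

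Let $J$ be a bounded open interval and $m\ge0$ an integer. Put
\[
N=2^{2^m},\qquad a=1/|J|,\qquad b=N/|J|.
\]
The \emph{children} of $J$ are the $N$ open intervals of length $1/b$ into which it divides. Let $\cD(J)$ be the set of dyadic subintervals $Q$ of $J$ with $|Q|>1/b$. For $u\in L^2(J;V)$ define
\begin{align*}
X_J^2&=\iint_{J\times J}\min\{b^2,|t-s|^{-2}\}\,\|u(t)-u(s)\|^2\,ds\,dt,\\
Y_J^2&=\int_J\int_a^b\|A(t)(\lambda+A(t))^{-1}u(t)\|^2\,d\lambda\,dt,\\
Z_J^2&=\sum_{J'\text{ child of }J}|J'|\,\|u_{J'}\|_V^2.
\end{align*}
Only means of $u$ occur in $Z_J$. This will allow us to sum over intervals which accumulate at the jumps of $A$.

\begin{proposition}\label{prop:local}
Assume (H1) and (H2), and let $\osc(A,J)\le\e$. Then
\[
\sum_{Q\in\cD(J)}\beta_Q(u)^2\le Ce^{C\e m}\big(X_J^2+Y_J^2+\e^2Z_J^2\big).
\]
\end{proposition}

\begin{proof}
We may assume $\e\le2M$. Let $\tilde u$ equal $u_{J'}$ on each child $J'$. Jensen's inequality gives
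\begin{equation}\label{eq:means}
a\|u-u_J\|_{L^2(J;H)}^2\le X_J^2,\qquad b\|u-\tilde u\|_{L^2(J;H)}^2\le X_J^2,\qquad|J|\,\|u_J\|_V^2\le Z_J^2.
\end{equation}
Also $\|\tilde u\|_{L^2(J;V)}=Z_J$.

Extend $u|_J$ and $A|_J$ by repeated even reflection to functions of period $2|J|$. We work on the circle $I=\R/2|J|\mathbb Z$. Fix $t_0\in J$, and put $A_0=A(t_0)$, $L=\partial_t+A$ and $L_0=\partial_t+A_0$. Then $\|L-L_0\|_{\cV\to\cV'}\le\e$. Let $v,w,w^0$ be as in Proposition \ref{prop:pert}.

\emph{Step 1: reduction to $w$.} Let $Q\in\cD(J)$ and $1\le\lambda|Q|\le2$. We have $u=v_\lambda+w_\lambda$ and $v_\lambda'+Av_\lambda=\lambda w_\lambda$. By \eqref{eq:energy}, for almost all $s<t$ in $Q$,
\[
\|u(t)-P(t,s)u(s)\|\le\|w_\lambda(t)\|+\|w_\lambda(s)\|+\lambda\int_Q\|w_\lambda(r)\|\,dr.
\]
Hence $\beta_Q(u)^2\lesssim|Q|^{-1}\|w_\lambda\|_{L^2(Q;H)}^2$. Averaging over $\lambda$ and summing over $Q$, we find
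\begin{equation}\label{eq:step1}
\sum_{Q\in\cD(J)}\beta_Q(u)^2\lesssim\|w\|_{(a,b)}^2.
\end{equation}

\emph{Step 2: passage to $L_0$.} The real and imaginary parts of the equation $(\lambda+i\tau+A_0)y=x$, tested with $y$, show that
\begin{equation}\label{eq:sector}
\|(\lambda+i\tau+A_0)^{-1}\|_{H\to H}\lesssim(\lambda+|\tau|)^{-1},\qquad\lambda>0,\ \tau\in\R.
\end{equation}
By the resolvent identity it follows that
\begin{equation}\label{eq:dominate}
\|(\lambda+i\tau+A_0)^{-1}f\|\lesssim\|(\lambda+A_0)^{-1}f\|,\qquad f\in V'.
\end{equation}
The same holds for $A_0^*$. By Parseval's identity and Lemma \ref{lem:Q}, $L_0$ has property $(Q_C)$. Thus Proposition \ref{prop:pert} gives
\[
\|w\|_{(a,b)}\lesssim e^{C\e m}\big(\|w^0\|_{(a,b)}+\e\|v_a\|_\cV\big).
\]
The constant function $u_J$ belongs to $D(L)$, and
\[
v_a-u_J=R(a)\big(a(u-u_J)-Au_J\big).
\]
By \eqref{eq:res} and \eqref{eq:means}, $\|v_a\|_\cV\lesssim X_J+Z_J$. Therefore
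\begin{equation}\label{eq:step2}
\|w\|_{(a,b)}\lesssim e^{C\e m}\big(\|w^0\|_{(a,b)}+X_J+\e Z_J\big).
\end{equation}

\emph{Step 3: the autonomous operator.} The function $w^0_\lambda$ is obtained from $u$ by the Fourier multiplier $(\lambda+i\tau+A_0)^{-1}(i\tau+A_0)$. By \eqref{eq:sector} and \eqref{eq:dominate},
\begin{equation}\label{eq:split}
\|w_\lambda^0\|_\cH\lesssim\|\partial_t(\lambda+\partial_t)^{-1}u\|_\cH+\|A_0(\lambda+A_0)^{-1}u\|_\cH.
\end{equation}
We have $\partial_t(\lambda+\partial_t)^{-1}u=\int_0^\infty\lambda e^{-\lambda h}(u-u(\cdot-h))\,dh$. Jensen's inequality gives
\begin{equation}\label{eq:time}
\int_0^b\|\partial_t(\lambda+\partial_t)^{-1}u\|_\cH^2\,d\lambda\le\int_0^\infty\min\{b^2,h^{-2}\}\|u-u(\cdot-h)\|_\cH^2\,dh\lesssim X_J^2.
\end{equation}
For the last inequality, let $\rho:\R\to\overline J$ be the folding map used in the reflection. For $t\in\R$ and $s'\in J$, the set $\rho^{-1}(s')$ consists of two arithmetic progressions with step $2|J|$, and its distance to $t$ is at least $|\rho(t)-s'|$. Since $b\ge1/|J|$, this implies
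\[
\sum_{s\in\rho^{-1}(s')}\min\{b^2,|t-s|^{-2}\}\lesssim\min\{b^2,|\rho(t)-s'|^{-2}\}.
\]

\emph{Step 4: return from $A_0$ to $A(t)$.} For $t\in J$ and $x\in H$ put
\[
q_t(x)=\Big(\int_a^b\|A(t)(\lambda+A(t))^{-1}x\|^2\,d\lambda\Big)^{1/2}.
\]
This is a seminorm, and $q_t(x)\le2b^{1/2}\|x\|$. Apply Proposition \ref{prop:pert} on the triple $V\hookrightarrow H\hookrightarrow V'$, with $A(t)$ as the unperturbed operator and $A_0$ as the perturbed one. By \eqref{eq:Vbound},
\[
q_{t_0}(x)\lesssim e^{C\e m}\big(q_t(x)+\e\|x\|_V\big),\qquad x\in V.
\]
Take $x=\tilde u(t)$, and replace $\tilde u(t)$ by $u(t)$ inside both seminorms. This gives
\[
q_{t_0}(u(t))\lesssim e^{C\e m}\big(q_t(u(t))+\e\|\tilde u(t)\|_V+b^{1/2}\|u(t)-\tilde u(t)\|\big).
\]
We square and integrate over $J$. By \eqref{eq:means}, \eqref{eq:split} and \eqref{eq:time},
\[
\|w^0\|_{(a,b)}\lesssim e^{C\e m}(X_J+Y_J+\e Z_J).
\]
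Combining this with \eqref{eq:step1} and \eqref{eq:step2} completes the proof.
\end{proof}

\section{The domain of the square root}\label{sec:main}

We consider two conditions on the time dependence. The first is the one which leads to the critical modulus. The second involves only mean oscillations.

\begin{enumerate}
\item[(H3)] There is $\kappa>0$ with the following property. Whenever an interval of length at most $1$ is divided into $N\ge3$ open intervals of equal length, at least half of these intervals $J'$ satisfy
\[
\osc(A,J')\le\kappa/\log\log N.
\]
\item[(H3)$'$] There is $\kappa>0$ such that for all intervals $J$ of length at most $1$,
\[
\iint_{J\times J}\frac{\|A(t)-A(s)\|_{\cB(V,V')}^2}{|t-s|}\,ds\,dt\le\kappa|J|.
\]
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume (H1), (H2), and either (H3) or (H3)$'$. Then the following assertions hold.
\begin{enumerate}
\item $D(\cL^{1/2})=E$, and $\|\cL^{1/2}u\|_{L^2(\R;H)}\eqsim\|u\|_E$.
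\item For every $T>0$, $D(\cL_T^{1/2})=E_T$, and $\|\cL_T^{1/2}u\|_{L^2(0,T;H)}\eqsim\|u\|_{E_T}$.
\end{enumerate}
\end{theorem}

The main part of the proof is contained in the following lemma.

\begin{lemma}\label{lem:sum}
Under the assumptions of Theorem \ref{thm:main}, for all $\sigma\in[0,1)$ and $u\in E$,
\[
\sum_{Q\in\cD_\sigma}\beta_Q(u)^2\lesssim\|u\|_E^2.
\]
\end{lemma}

\begin{proof}
\emph{The case} (H3). For $k\ge0$ put
\[
m_k=2^k,\qquad N_k=2^{2^{m_k}},\qquad\e_k=2^{-k}\max\{8\kappa,2M\}.
\]
Then $\e_km_k$ does not depend on $k$. Since $\log\log N_k\ge2^k/4$, we also have $\kappa/\log\log N_k\le\e_{k+1}$.

We select a family $\cS\subset\cD_\sigma$ and give each of its members a label. The intervals of length $1$ are selected and get label $0$. If $J$ has label $k$, we divide it into $N_k$ children and select all of them. A child $J'$ gets label $k+1$ if $\osc(A,J')\le\e_{k+1}$, and label $k$ otherwise. Let $\cS_k$ be the set of intervals with label $k$.

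By induction, $\osc(A,J)\le\e_k$ for $J\in\cS_k$. We apply Proposition \ref{prop:local} to such $J$ with $m=m_k$, and write $a_J,b_J$ for the corresponding numbers $a,b$. The families $\cD(J)$, $J\in\cS$, form a partition of $\cD_\sigma$. Hence
\[
\sum_{Q\in\cD_\sigma}\beta_Q(u)^2\lesssim\sum_{J\in\cS}X_J^2+\sum_{J\in\cS}Y_J^2+\sum_{k\ge0}\e_k^2\sum_{J\in\cS_k}Z_J^2.
\]

Fix $s\ne t$. The members of $\cS$ containing both points, if there are any, form a finite chain $J_0\supset\dots\supset J_l$. For $i<l$ the numbers $b_{J_i}=1/|J_{i+1}|$ are at most $1/|t-s|$, and they increase at least by a factor $4$. Therefore $\sum_i\min\{b_{J_i}^2,|t-s|^{-2}\}\le3|t-s|^{-2}$, and $\sum_JX_J^2\le3[u]^2$.

The rectangles $J\times(a_J,b_J)$, $J\in\cS$, are disjoint. By \eqref{eq:ellsq}, $\sum_JY_J^2\lesssim\|u\|_{L^2(\R;V)}^2$.

For $J\in\cS_k$ let $U_J$ be the union of its children with label $k+1$. By (H3), $|U_J|\ge|J|/2$. Labels do not decrease when passing to children, so the sets $U_J$, $J\in\cS_k$, are disjoint. Let $u^*$ be the dyadic maximal function of $\|u(\cdot)\|_V$. Doob's inequality gives
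\[
\sum_{J\in\cS_k}|J|\,\|u_J\|_V^2\le2\int_\R u^*(t)^2\,dt\le8\|u\|_{L^2(\R;V)}^2.
\]
The children of members of $\cS_k$ belong to $\cS_k\cup\cS_{k+1}$. Hence $\sum_{J\in\cS_k}Z_J^2\le16\|u\|_{L^2(\R;V)}^2$. Since $\sum_k\e_k^2<\infty$, the result follows.

\emph{The case} (H3)$'$. Fix $Q\in\cD_\sigma$ and $r\in Q$. Put $\lambda=1/|Q|$ and $y=\lambda(\lambda+A(r))^{-1}u_Q$. Then $|Q|A(r)y=u_Q-y$, and $\|y\|_V\lesssim\|u_Q\|_V$ by \eqref{eq:Vbound}. Apply \eqref{eq:energy} to the constant function $y$, with $g_1=A(r)y$ and $g_2=(A-A(r))y$. For $s<t$ in $Q$ we get
\[
\|y-P(t,s)y\|\lesssim\|u_Q-y\|+\|u_Q\|_V\Big(\int_Q\|A(r')-A(r)\|^2\,dr'\Big)^{1/2}.
\]
Moreover,
\begin{align*}
\|u(t)-P(t,s)u(s)\|&\le\|u(t)-u_Q\|+\|u(s)-u_Q\|+2\|u_Q-y\|+\|y-P(t,s)y\|,\\
\|u_Q-y\|&\le\|A(r)(\lambda+A(r))^{-1}u(r)\|+2\|u(r)-u_Q\|.
\end{align*}
Squaring and averaging over $r,s,t$ gives
\begin{align*}
\beta_Q(u)^2\lesssim{}&\frac1{|Q|^2}\iint_{Q\times Q}\|u(t)-u(s)\|^2\,ds\,dt\\
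&+\lambda\int_Q\|A(r)(\lambda+A(r))^{-1}u(r)\|^2\,dr+c_Q\|u_Q\|_V^2,
\end{align*}
where $c_Q=|Q|^{-1}\iint_{Q\times Q}\|A(t)-A(s)\|^2\,ds\,dt$. The sum of the first terms is at most $2[u]^2$. The sum of the second terms is at most $C\|u\|_{L^2(\R;V)}^2$, by \eqref{eq:doubling} and \eqref{eq:ellsq}. By (H3)$'$, $\sum_{Q\subset J}c_Q\le2\kappa|J|$ for $J\in\cD_\sigma$. The dyadic Carleson embedding theorem therefore bounds the sum of the third terms by $C\|u\|_{L^2(\R;V)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1): By \eqref{eq:McI} and Lemmas \ref{lem:beta} and \ref{lem:sum}, $E\subset D(\cL^{1/2})$ and $\|\cL^{1/2}u\|_\cH\lesssim\|u\|_E$. The same holds for $\cL^*$, by the same argument for the family $A(-t)^*$.

For the converse we use Kaplan's device \cite{Kap}. Let $u\in D(\cL)$. Then $u\in\cV\cap H^1(\R;V')\subset E$, and for all $g\in E$,
\[
|\lb\cL u,g\rb|=|\lb\cL^{1/2}u,(\cL^*)^{1/2}g\rb|\lesssim\|\cL^{1/2}u\|_\cH\|g\|_E.
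\]
The choice $g=u$ gives $\|u\|_\cV^2\lesssim\|\cL^{1/2}u\|_\cH\|u\|_E$. Next define $g$ by $\hat g(\tau)=i\operatorname{sgn}(\tau)\hat u(\tau)$. Then $\|g\|_\cV=\|u\|_\cV$, $[g]=[u]$ and $\lb u',g\rb=[u]^2/2\pi$. Hence
\[
[u]^2\lesssim|\lb\cL u,g\rb|+M\|u\|_\cV^2\lesssim\|\cL^{1/2}u\|_\cH\|u\|_E.
\]
Thus $\|u\|_E\lesssim\|\cL^{1/2}u\|_\cH$ on $D(\cL)$, which is a core for $\cL^{1/2}$.

(2): We have $\cL^{-1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}(\lambda+\cL)^{-1}\,d\lambda$. By \eqref{eq:causal}, if $f$ vanishes on $(-\infty,0)$, then so does $\cL^{-1/2}f$, and
\[
(\cL^{-1/2}f)|_{(0,T)}=\cL_T^{-1/2}(f|_{(0,T)}).
\]
If $u\in D(\cL^{1/2})$ vanishes on $(-\infty,0)$, then so does
\[
\cL^{1/2}u=\lim_{\lambda\to\infty}\lambda\big(I-\lambda(\lambda+\cL)^{-1}\big)\cL^{-1/2}u.
\]
Hence $D(\cL_T^{1/2})$ consists of the restrictions of these functions $u$, and $\|\cL_T^{1/2}\cdot\|$ is the quotient norm of $\|\cL^{1/2}\cdot\|$. Now apply (1).
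\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} (1)]
Put $A(t)=A(T/2)$ for $t\notin(0,T)$. For large $N$ let $\e=2\kappa/\log\log N$. By \eqref{eq:entropy}, the line can be cut at no more than $1+\exp\sqrt{\log N}\le N/2$ points so that the oscillation on each remaining open interval is at most $\e$. Among any $N$ disjoint open intervals, at least half contain none of these points. This proves (H3) for large $N$. The remaining values of $N$ are covered by enlarging the constant, and Theorem \ref{thm:main} applies.

If $\omega(h)=O(1/\log\log(1/h))$, then \eqref{eq:entropy} follows by using uniform partitions.
\end{proof}

\begin{remark}\label{rem:H12}
Condition (H3)$'$ holds if $\iint\|A(t)-A(s)\|^2|t-s|^{-2}\,ds\,dt<\infty$. It is preserved when finitely many pieces are joined, because the integral of $(t-s)^{-1}$ over $\{s,t\in J:s<c<t\}$ is at most $|J|$. Thus piecewise $H^{1/2}$-regularity is sufficient, without the additional Dini condition of \cite{AO}.
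\end{remark}

\begin{remark}
By \eqref{eq:causal},
\[
\cL_T^{-1/2}f(t)=\frac1{\sqrt\pi}\int_0^t(t-s)^{-1/2}P(t,s)f(s)\,ds.
\]
This is the non-autonomous form of the operator of order $\frac12$ in the factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DPKZ}. Theorem \ref{thm:main} says that it is an isomorphism from $L^2(0,T;H)$ onto $E_T$.
\end{remark}

\section{Sharpness of the modulus}\label{sec:sharp}

The counterexample is a direct sum of finite-dimensional families. Fix $\Gamma\ge1$ and a large integer $n$, and put $\e=\Gamma/\log n$. On $H_n=\C^n$ define
\[
\Lambda=\operatorname{diag}(n^2,n^4,\dots,n^{2n}),\qquad G_{jk}=\frac1{j-k}\quad(j\ne k),\qquad G_{jj}=0.
\]
Let $V_n$ be $\C^n$ with the norm $\|x\|_V=\|\Lambda^{1/2}x\|$. The matrix $G$ is skew-adjoint, and $\|G\|\le\pi$ by Hilbert's inequality. Put
\begin{equation}\label{eq:block}
A_{n,\Gamma}(t)=\Lambda^{1/2}\big(I+i\e\,e^{it\Lambda}Ge^{-it\Lambda}\big)\Lambda^{1/2}.
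\end{equation}
These matrices are Hermitian. If $2\pi\e\le1$, they satisfy (H1) with $\delta=\frac12$ and $M=\frac32$. Furthermore,
\begin{equation}\label{eq:blockmod}
\|A_{n,\Gamma}(t)-A_{n,\Gamma}(s)\|_{\cB(V_n,V_n')}\le2\pi\e\min\{1,n^{2n}|t-s|\}.
\end{equation}
In a rotating frame the equation becomes autonomous, but it loses its symmetry:
\begin{equation}\label{eq:gauge}
e^{-it\Lambda}\big(\partial_t+A_{n,\Gamma}(t)\big)e^{it\Lambda}=\partial_t+S,\qquad S=\Lambda^{1/2}(I+iI+i\e G)\Lambda^{1/2}.
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:matrix}
For each $\Gamma\ge1$ there is $C_\Gamma$ such that for all large $n$ there is a coercive matrix $\tilde S$ with
\[
\|\tilde S-S\|_{\cB(V_n,V_n')}\le C_\Gamma(\log n)^{-2},\qquad\|\tilde S^{1/2}\Lambda^{-1/2}\|\ge e^{\Gamma/2}.
\]
\end{lemma}

Let $K_{n,\Gamma}\ge1$ be the best constant in (H2) for the matrix $S$.

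\begin{proposition}\label{prop:growth}
There is an absolute constant $c>0$ such that for all $\Gamma\ge1$,
\[
\liminf_{n\to\infty}K_{n,\Gamma}\ge ce^{\Gamma/2}.
\]
\end{proposition}

\begin{proof}
Suppose that $K_{n,\Gamma}\le K$ for infinitely many $n$, and consider large $n$ of this kind. In this proof $C$ denotes absolute constants. Both $S$ and $\tilde S$ are $\frac12$-coercive and have norm at most $2$ in $\cB(V_n,V_n')$. By Lemma \ref{lem:Q}, $S$ has property $(Q_{CK})$.

Choose $m\le2\log_2n$ such that $b=2^{2^m}\ge n^{2n}$. We apply Proposition \ref{prop:pert} with $L_0=S$, $L=\tilde S$ and $a=1$. By Lemma \ref{lem:matrix}, $\eta m\le CK^2C_\Gamma/\log n\le1$ for large $n$. Using \eqref{eq:McI} for $S$ and \eqref{eq:Vbound}, we obtain
\[
\int_1^b\|\tilde S(\lambda+\tilde S)^{-1}x\|^2\,d\lambda\le CK^2\|x\|_V^2.
\]
The integral over $(0,1)$ is at most $4\|x\|^2$. The integral over $(b,\infty)$ is at most $\|\tilde Sx\|^2/b\le4\|x\|_V^2$, since $\|\Lambda\|\le b$. By \eqref{eq:McI}, $\|\tilde S^{1/2}x\|\le CK\|x\|_V$. Lemma \ref{lem:matrix} now gives $e^{\Gamma/2}\le CK$.
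\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} (2)]
Put $h_n=n^{-2n}$. If $h_{n+1}<h\le h_n$ and $n$ is large, then $\omega(h)\le\omega(h_n)$ and $\log\log(1/h)\le2\log n$. Hence $\limsup_n\omega(h_n)\log n=\infty$. For each $\Gamma=1,2,\dots$ we can therefore choose $n=n_\Gamma>n_{\Gamma-1}$ such that
\begin{equation}\label{eq:choice}
2\pi\Gamma/\log n\le\min\{1,\omega(h_n)\},\qquad K_{n,\Gamma}\ge\tfrac c2e^{\Gamma/2}.
\end{equation}
Let $H$, $V$ and $A(t)$ be the orthogonal sums of $H_{n_\Gamma}$, $V_{n_\Gamma}$ and $A_{n_\Gamma,\Gamma}(t)$. The family $A$ is symmetric and satisfies (H1) and (H2). Since $\omega(h_n)\min\{1,h/h_n\}\le\omega(h)$, it follows from \eqref{eq:blockmod} that $A$ has modulus of continuity $\omega$.

Suppose that $D(\cL_T^{1/2})=E_T$. The norms are then equivalent by the closed graph theorem. Fix $\phi\in C_c^\infty(0,T)$ with $\|\phi\|_2=1$. For $x$ in the block $H_n$, $n=n_\Gamma$, put $u(t)=\phi(t)e^{it\Lambda}x$. The $j$-th coordinate of $\hat u(\tau)$ is $\hat\phi(\tau-n^{2j})x_j$. Therefore $\|u\|_{E_T}\eqsim\|x\|_V$, and hence
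\begin{equation}\label{eq:test}
\|\cL_T^{1/2}u\|\eqsim\|x\|_V,
\end{equation}
with constants independent of $\Gamma$ and $x$.

Let $y_\lambda=S(\lambda+S)^{-1}x$. By \eqref{eq:gauge},
\[
(\lambda+\cL_T)\big(\phi e^{it\Lambda}(x-y_\lambda)\big)=\lambda u+\phi'e^{it\Lambda}(x-y_\lambda),
\]
and consequently
\[
\cL_T(\lambda+\cL_T)^{-1}u=\phi e^{it\Lambda}y_\lambda+(\lambda+\cL_T)^{-1}\big(\phi'e^{it\Lambda}(x-y_\lambda)\big).
\]
The last term has norm at most $(\lambda+\frac12)^{-1}\|\phi'\|_2\|x\|$. By \eqref{eq:McI},
\[
\|\cL_T^{1/2}u\|+\|x\|\eqsim\|S^{1/2}x\|+\|x\|.
\]
Since $\|x\|\le n^{-1}\|x\|_V$, we conclude from \eqref{eq:test} that $\|S^{1/2}x\|\eqsim\|x\|_V$, uniformly for large $\Gamma$. This contradicts \eqref{eq:choice}.
\end{proof}

The same proof shows that $D(\cL^{1/2})\ne E$ on the real line.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:domain}
Let $\Omega\subset\R^d$ be any open set, and let $V$ be a closed subspace of $H^1(\Omega)$ containing $H^1_0(\Omega)$. Let $a:(0,T)\times\Omega\to\C^{d\times d}$ be measurable and Hermitian, with $\delta I\le a\le MI$. Consider
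\[
\mathcal P=\partial_t-\Div a(t,x)\nabla
\]
with zero initial value and the boundary conditions determined by $V$. Assume that $t\mapsto a(t,\cdot)\in L^\infty(\Omega;\C^{d\times d})$ satisfies \eqref{eq:entropy}. Then $D(\mathcal P^{1/2})=E_T$ with $H=L^2(\Omega)$.
\end{example}

\begin{remark}
In \cite[Theorem 1.2]{Ou} this conclusion is obtained for coefficients which are piecewise $C^\alpha$ with $\alpha>\frac12$. As in that paper, the symmetry of $a$ can be dropped whenever the elliptic estimate holds uniformly, for instance on the domains considered in \cite{BEH}.
\end{remark}

\begin{proof}[Proof of Example \ref{ex:domain}]
The operators $A(t)=1-\Div a(t,\cdot)\nabla$ satisfy (H1), and they satisfy (H2) because $\|A(t)^{1/2}x\|^2=\lb A(t)x,x\rb$. They inherit \eqref{eq:entropy} from $a$. Theorem \ref{thm:intro} gives $D((1+\mathcal P)^{1/2})=E_T$. Since $\mathcal P$ is maximal accretive, this is also the domain of $\mathcal P^{1/2}$.
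\end{proof}

The proof uses nothing about $\Omega$. It applies equally to symmetric systems, to weighted manifolds and to non-local symmetric forms.

\begin{example}\label{ex:tori}
Let $n=n_\Gamma$ and $\e=\Gamma/\log n$ be as in \eqref{eq:choice}. On the torus $(\R/2\pi\mathbb Z)^n$ consider the smooth Hermitian coefficients
\[
a_{jk}(t,x)=\delta_{jk}+i\e G_{jk}e^{i(\theta_j-\theta_k)},\qquad\theta_j=n^jx_j+n^{2j}t.
\]
They satisfy $\frac12I\le a\le\frac32I$ and have modulus of continuity $\omega$ in time, uniformly in $x$ and $\Gamma$. The span of the functions $e^{in^jx_j}$, $1\le j\le n$, reduces $-\Div a\nabla$. On this span the operator has the matrix \eqref{eq:block}, and the $H^1$-norm is uniformly equivalent to the norm of $V_n$. Hence the square root property fails for $\partial_t-\Div a\nabla$ on the disjoint union of these tori.
\end{example}

\appendix

\section{The matrix estimate}

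\begin{proof}[Proof of Lemma \ref{lem:matrix}]
Put $\gamma=(1+i)\e/2$, so that $S=(1+i)\Lambda^{1/2}(I+\gamma G)\Lambda^{1/2}$. Let $Y$ be the lower triangular part of $G$, that is, $Y_{jk}=(j-k)^{-1}$ for $j>k$ and $Y_{jk}=0$ otherwise. Then $G=Y-Y^*$. Put $W=\Lambda^{-1/2}Y\Lambda^{1/2}$. Summing over diagonals gives, for $n\ge3$,
\[
\|Y\|\le1+\log n,\qquad|\gamma|\,\|Y\|\le2\Gamma,\qquad\|W\|\le\sum_{l\ge1}n^{-l}\le2/n.
\]

\emph{Step 1.} We claim that $\|YY^*-Y^*Y\|\le\pi^2$. The sums of $(j-l)^{-1}(k-l)^{-1}$ over all integers $l<\min\{j,k\}$ and over all integers $l>\max\{j,k\}$ are equal. Therefore
\[
(YY^*-Y^*Y)_{jk}=\sum_{l>n}\frac1{(j-l)(k-l)}-\sum_{l\le0}\frac1{(j-l)(k-l)}.
\]
Each of the two sums defines a positive matrix of norm at most $\pi^2$, by Hilbert's inequality on $\ell^2(\mathbb Z)$. The claim follows.

Let $\Phi(s)=e^{-s\gamma Y^*}e^{s\gamma Y}$ for $s\in[0,1]$. Then $\Phi'(0)=\gamma G$ and
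\[
\Phi''(s)=\gamma^2e^{-s\gamma Y^*}\big(G^2+YY^*-Y^*Y\big)e^{s\gamma Y}.
\]
By Taylor's formula,
\begin{equation}\label{eq:Taylor}
\|\Phi(s)-I-s\gamma G\|\le\pi^2e^{4\Gamma}|\gamma|^2.
\end{equation}

\emph{Step 2.} Define $X_s=(1+i)^{1/2}e^{-s\gamma W^*}e^{s\gamma Y}\Lambda^{1/2}$. We have
\[
e^{-s\gamma W^*}=\Lambda^{1/2}e^{-s\gamma Y^*}\Lambda^{-1/2},\qquad\Lambda^{-1/2}e^{s\gamma Y}\Lambda^{1/2}=e^{s\gamma W}.
\]
Hence
\[
X_s^2=(1+i)\Lambda^{1/2}\big(e^{-s\gamma Y^*}e^{s\gamma W}e^{-s\gamma W^*}e^{s\gamma Y}\big)\Lambda^{1/2}.
\]
The product in brackets differs from $\Phi(s)$ by at most $C_\Gamma/n$. By \eqref{eq:Taylor}, the matrix $\tilde S=X_1^2$ satisfies the first assertion of the lemma.

The same estimates show that for large $n$ all $X_s^2$, $s\in[0,1]$, are coercive. In particular, no $X_s$ has an eigenvalue on the imaginary axis. The spectrum of $X_0$ lies in the open right half-plane, and by continuity so does that of $X_1$. Thus $X_1$ is the principal square root of $\tilde S$.

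\emph{Step 3.} Let $\xi=n^{-1/2}(1,\dots,1)$. The $j$-th coordinate of $Y\xi$ is $n^{-1/2}\sum_{l<j}l^{-1}$, so that
\[
\|(Y-\log n)\xi\|^2\le\frac1n\sum_{j=1}^n\big(1+\log(n/j)\big)^2\le\int_0^1(1-\log r)^2\,dr=5.
\]
It follows that
\[
e^{\gamma Y}\xi-e^{\gamma\log n}\xi=\gamma\int_0^1e^{s\gamma Y}e^{(1-s)\gamma\log n}(Y-\log n)\xi\,ds
\]
has norm at most $C_\Gamma/\log n$. Since $|e^{\gamma\log n}|=e^{\Gamma/2}$ and $\|W\|\to0$,
\[
\|\tilde S^{1/2}\Lambda^{-1/2}\xi\|=2^{1/4}\|e^{-\gamma W^*}e^{\gamma Y}\xi\|\longrightarrow2^{1/4}e^{\Gamma/2}\qquad(n\to\infty).
\]
This proves the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} M. Achache and E. M. Ouhabaz, \emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time}, J. Differential Equations \textbf{266} (2019), 3654--3678.

\bibitem{AtEN} A. Ataei, M. Egert and K. Nystr\"om, \emph{The Kato square root problem for weighted parabolic operators}, Anal. PDE \textbf{18} (2025), 141--169.

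\bibitem{AEN} P. Auscher, M. Egert and K. Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 2943--3058.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. \textbf{156} (2002), 633--654.

\bibitem{BEH} S. Bechtel, M. Egert and R. Haller-Dintelmann, \emph{The Kato square root problem on locally uniform domains}, Adv. Math. \textbf{375} (2020), 107410.

\bibitem{DPKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics \textbf{23} (1987), 1--23.

\bibitem{Fa} S. Fackler, \emph{J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 699--709.

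\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem{HO} B. H. Haak and E. M. Ouhabaz, \emph{Maximal regularity for non-autonomous evolution equations}, Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem{Haase} M. Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{Kap} S. Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966), 395--419.

\bibitem{Kato} T. Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

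\bibitem{McI72} A. McIntosh, \emph{On the comparability of $A^{1/2}$ and $A^{*1/2}$}, Proc. Amer. Math. Soc. \textbf{32} (1972), 430--434.

\bibitem{McI86} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem{Nie} L. Niebel, \emph{Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint}, arXiv:2608.11194.

\bibitem{Ny} K. Nystr\"om, \emph{Square function estimates and the Kato problem for second order parabolic operators in $\R^{n+1}$}, Adv. Math. \textbf{293} (2016), 1--36.

\bibitem{Ny2} K. Nystr\"om, \emph{The kinetic Kato square root problem}, arXiv:2611.03104.

\bibitem{Ou} E. M. Ouhabaz, \emph{The square root of a parabolic operator}, J. Fourier Anal. Appl. \textbf{27} (2021); arXiv:2006.10326.

\end{thebibliography}

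\end{document}
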